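\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{rk}{Remark}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}

\title{The Exact Size of Optimal Algorithms for Nonlinear Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a convex model set, the $\ell$th largest of $d$ linear functionals is known to have a worst-case optimal estimator which is a maximum of minima of affine functionals.
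The underlying theorem is extended here to nonconvex model sets and to arbitrary functionals, and the size of the estimator is determined exactly.
Over a union of $n$ convex sets, $n^2 \binom{d}{\ell}\binom{d}{\ell-1}$ affine pieces always suffice and, even with a single observation, no smaller number does.
Tolerating any fixed factor $C>1$ in the error reduces the count to roughly its square root, but no further.
Over polytopes, achieving any factor $C<2$ is NP-hard, while the factor $2$ only takes a linear program.
A question about plug-in estimators in Hilbert spaces is also answered.
\end{abstract}

\section{Introduction}

Let $f$ be an unknown element of a real vector space $F$.
One knows that it lies in a model set $\cK$ and one observes $y = \La(f) \in \bR^m$, where $\La$ is a fixed linear map.
A real quantity $\gamma(f)$ is to be approximated by $\delta(y)$, for an estimator $\delta: \La(\cK) \to \bR$.
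The worst-case error of $\delta$ and its classical lower bound are
$$
e(\delta) := \sup_{f \in \cK} |\gamma(f) - \delta(\La(f))|
\qquad \mbox{and} \qquad
e_\flat := \sup_{\substack{f',f'' \in \cK \\ \La(f') = \La(f'')}} \frac{\gamma(f') - \gamma(f'')}{2}.
$$
It is assumed throughout that $e_\flat < \infty$.
An estimator is called \emph{$C$-optimal} if $e(\delta) \le C e_\flat$, and \emph{optimal} if this holds with $C=1$.
Returning the midpoint of the range of $\gamma$ on the fiber $\cK_y := \{ f \in \cK : \La(f) = y\}$ is optimal, and returning $\gamma(f)$ for any $f \in \cK_y$ is $2$-optimal, see \cite{TWW}.
The issue is therefore how simple an optimal estimator can be.
For linear $\gamma$, it can be linear when $\cK$ is convex and symmetric (Smolyak, see \cite{TWW}) and affine when $\cK$ is convex (Sukharev \cite{Suk}).

Foucart \cite[Theorem 3]{Fou} recently went beyond linear functionals.
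He showed that, if $\cK$ is convex and contains the origin and if
\begin{equation}
\label{EqFou}
\gamma = \sup_{a \in A} \inf_{i \in I_a} \gamma_i = \inf_{b \in B} \sup_{j \in J_b} \gamma_j
\qquad \mbox{with linear } \gamma_i,
\end{equation}
then some $\sup_{a \in A} \inf_{b \in B} T_{a,b}$ with affine $T_{a,b}$ is optimal.
His examples are the $\ell$th largest of $d$ linear functionals, differences of maxima, and eigenvalues.
In the first one, the estimator involves $\binom{d}{\ell}\binom{d}{\ell-1}$ affine functionals, whereas the maximum only calls for $d$ of them \cite[Theorem 1]{Fou}.
The other closely related work is by Juditsky and Nemirovski \cite{JN}.
In a statistical setting, they obtained near-optimal estimators over unions of compact convex sets, using maxima and minima of pairwise affine estimators for linear $\gamma$, and bisection for certain nonlinear $\gamma$.

This article first removes the hypotheses of Foucart's theorem.
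Theorem~\ref{ThmGen} needs no convexity of $\cK$, no origin, and no linearity or homogeneity in the building blocks of $\gamma$.
In the convex case, it also bounds the coefficients of the estimator, with an optimal constant.
One would then like the $\ell$th largest of $d$ linear functionals to be optimally estimated by the $\ell$th largest of $d$ affine functionals, or at least by something of comparable size.
This turns out to be false, in the strongest possible way.
Say that $\delta$ has \emph{at most $N$ pieces} if there are affine functionals $S_1,\ldots,S_N$ with $\delta(y) \in \{S_1(y),\ldots,S_N(y)\}$ for all $y \in \La(\cK)$.
No continuity is required.
By Theorem~\ref{ThmExact}, the number of pieces needed in the worst case for optimal estimation over a union of $n$ convex sets is exactly
$$
n^2 \binom{d}{\ell}\binom{d}{\ell-1}, \qquad \mbox{for all } m,n \ge 1 \mbox{ and } 1 \le \ell \le d.
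$$
The exact count is in fact obtained for every functional formed from linear ones by maxima and minima.
For convex models and any fixed $C>1$, Theorem~\ref{ThmNear} lowers the upper bound to $O(\ell \binom{d}{\ell})$ and gives the lower bound $\binom{d}{\ell}$.

The article is organized as follows.
Section~\ref{SecTheory} contains the results on existence and size.
Section~\ref{SecComp} revisits the two families of models treated in \cite{Fou}.
For polytopes, it shows that $C=2$ is the threshold of tractability.
For approximability sets in Hilbert spaces, it determines when the plug-in estimator of a maximum is optimal.

\section{Optimal Estimators and Their Size}
\label{SecTheory}

This section opens with the general existence theorem.
It then shows that the size of the resulting estimator cannot be reduced, and it closes with the savings permitted by near optimality.

\subsection{Arbitrary model sets and functionals}

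Call $T$ an \emph{extended affine} functional if it is the pointwise limit in $[-\infty,+\infty]$, as $R \to +\infty$, of $h_0 + R h_1 + \cdots + R^k h_k$ for some affine functionals $h_0,\ldots,h_k$.
Wherever it is finite, $T$ agrees with the single affine functional $h_0$.
The next lemma is a form of lexicographic separation (see \cite{MLS}) and is proved for completeness.

\begin{lem}
\label{LemSand}
Let $Y$ be a finite-dimensional affine space.
If $U: Y \to [-\infty,+\infty)$ is concave, $L: Y \to (-\infty,+\infty]$ is convex, and $U \le L$, then $U \le T \le L$ for some extended affine $T$.
If $U$ and $L$ are both finite on a set whose affine hull is $Y$, then $T$ can be taken affine.
\end{lem}

\begin{proof}
One proceeds by induction on $\dim Y$.
If $U \equiv -\infty$ or $L \equiv +\infty$, take $T \equiv -\infty$ or $T \equiv +\infty$.
Otherwise, $\{(y,t): t < U(y)\}$ and $\{(y,t): t > L(y)\}$ are nonempty disjoint convex subsets of $Y \times \bR$.
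Hence some nonconstant affine functional $h(y) - \theta t$ is nonnegative on the first set and nonpositive on the second.
Letting $t \to -\infty$ gives $\theta \ge 0$.
If $\theta > 0$, which is necessarily the case when $\dim Y = 0$, then $T = h/\theta$ works.
If $\theta = 0$, then $h$ is nonconstant, $U = -\infty$ on $\{h<0\}$, and $L = +\infty$ on $\{h>0\}$.
The induction hypothesis provides $h_0,\ldots,h_k$ on the hyperplane $\{h=0\}$.
It remains to extend them affinely to $Y$ and to append $h_{k+1} = h$.
Under the last assumption of the lemma, $\theta = 0$ cannot occur, because $h$ vanishes wherever $U$ and $L$ are both finite.
\end{proof}

Below, $\osc(p) := \sup_\cK p - \inf_\cK p$ denotes the oscillation of a functional $p$ on $\cK$.

\begin{thm}
\label{ThmGen}
Let $\cK \subseteq F$ be any nonempty set.
Suppose that $\gamma: \cK \to \bR$ is written as
\begin{equation}
\label{EqRep}
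\gamma(f) = \sup_{a \in A:\, f \in \cP_a} p_a(f) = \inf_{b \in B:\, f \in \cQ_b} q_b(f),
\qquad f \in \cK,
\end{equation}
where $\cP_a,\cQ_b \subseteq \cK$ are convex sets, $p_a: \cP_a \to \bR$ is concave, and $q_b: \cQ_b \to \bR$ is convex.
Then there are extended affine functionals $T_{a,b}$ on $\bR^m$ such that
$$
\delta^{\rm opti} := \sup_{a \in A} \inf_{b \in B} T_{a,b}
$$
is real-valued on $\La(\cK)$ and optimal.
If $A$ and $B$ are finite, it has at most $|A|\,|B|$ pieces.
If $\cP_a = \cQ_b = \cK$ for all $a,b$, then the $T_{a,b}$ can be taken affine, with
\begin{equation}
\label{EqOsc}
\osc(T_{a,b} \circ \La) \le \osc(p_a) + \osc(q_b).
\end{equation}
\end{thm}

\begin{proof}
With the conventions $\sup \emptyset = -\infty$ and $\inf \emptyset = +\infty$, define
$$
U_a(y) := \sup \{ p_a(f): f \in \cP_a \cap \cK_y \},
\qquad
L_b(y) := \inf \{ q_b(f): f \in \cQ_b \cap \cK_y \}.
$$
These functions are concave and convex, respectively.
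Since $p_a \le \gamma$ on $\cP_a$, $\gamma \le q_b$ on $\cQ_b$, and $\gamma$ varies by at most $2 e_\flat$ on each fiber, one has $U_a < +\infty$, $L_b > -\infty$, and $U_a - e_\flat \le L_b + e_\flat$.
Lemma~\ref{LemSand} supplies $T_{a,b}$ with
\begin{equation}
\label{EqSand}
U_a - e_\flat \le T_{a,b} \le L_b + e_\flat.
\end{equation}
Take the infimum over $b$ and then the supremum over $a$.
For $f \in \cK$ and $y = \La(f)$, this gives
$$
\gamma(f) - e_\flat \le \sup_{a} U_a(y) - e_\flat \le \delta^{\rm opti}(y) \le \inf_b L_b(y) + e_\flat \le \gamma(f) + e_\flat .
$$
Thus $\delta^{\rm opti}(y)$ is finite and $e(\delta^{\rm opti}) \le e_\flat$.
For finite $A$ and $B$, the value $\delta^{\rm opti}(y)$ is one of the finite values $T_{a,b}(y)$, whence the number of pieces.

Suppose now that $\cP_a = \cQ_b = \cK$, so that $U_a$ and $L_b$ are finite on $\La(\cK)$.
Set $2 e_{a,b} := \sup_{\La(\cK)} (U_a - L_b) \le 2 e_\flat$.
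Applied on the affine hull of $\La(\cK)$, Lemma~\ref{LemSand} yields an affine $T_{a,b}$ with $U_a - e_{a,b} \le T_{a,b} \le L_b + e_{a,b}$.
Any affine extension to $\bR^m$ satisfies \eqref{EqSand}.
Moreover, for $f,g \in \cK$,
$$
T_{a,b}(\La(f)) - T_{a,b}(\La(g)) \le q_b(f) - p_a(g) + 2 e_{a,b}
\le q_b(f) - p_a(g) + \sup_\cK p_a - \inf_\cK q_b,
$$
which implies \eqref{EqOsc}.
\end{proof}

Foucart's theorem corresponds to real-valued $p_a = \inf_{i \in I_a} \gamma_i$ and $q_b = \sup_{j \in J_b} \gamma_j$ on $\cP_a = \cQ_b = \cK$.
Every functional on every set has a representation \eqref{EqRep}, through singletons, so the content of the theorem lies in the control that a given representation exerts on the estimator.
For instance, restricting the $p_a$ and $q_b$ of \eqref{EqFou} to each of $n$ convex sets gives at most $n^2 |A|\,|B|$ pieces over their union.
This covers sparsity models.
It also covers sparse observation errors, once the error vector is regarded as part of the unknown.

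\begin{rk}
Infinite values cannot be dispensed with.
Take $\La(f) = f_1$, $\gamma(f) = f_2$, and let $\cK \subseteq \bR^2$ be the union of the closed unit disks centered at $(1,1)$ and $(-1,-1)$.
Then $e_\flat = 1$, and every optimal estimator obeys $\delta(0) = 0$ and $\delta(y) \ge \sqrt{2y-y^2}$ on $(0,2]$.
It is therefore not a finite maximum of minima of affine functionals.
\end{rk}

The bound \eqref{EqOsc} keeps the theorem informative when $A$ and $B$ are infinite.

\begin{cor}
\label{CorLip}
Let $\cK$ be a convex set of diameter $D < \infty$ in a normed space and let $\gamma: \cK \to \bR$ be any $\mu$-Lipschitz functional.
Then some optimal estimator satisfies
$$
|\delta(y) - \delta(y')| \le 2 \mu D \, t
\qquad \mbox{whenever } y,y' \in \La(\cK), \; t \ge 0, \mbox{ and } y-y' \in t \, \La(\cK - \cK).
$$
The constant $2$ cannot be lowered.
\end{cor}

\begin{proof}
Use $A = B = \cK$, $p_a(f) = \gamma(a) - \mu \|f-a\|$, and $q_b(f) = \gamma(b) + \mu \|f-b\|$.
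By \eqref{EqOsc}, each $T_{a,b}$ satisfies the stated inequality, which passes to infima and suprema.

For the sharpness, let $\cK$ be the standard simplex of $\bR^4$ with the norm $\|\cdot\|_1/2$.
Let $\gamma(f) = (f_1 - 1/2)_+ - (f_2 - 1/2)_+$ and $\La(f) = \theta f_1 + (f_4 - f_3)/2$, where $0 < \theta \le 1/2$.
Here $D = \mu = 1$ and $\La(\cK-\cK) = [-1,1]$.
For $f',f''$ in the same fiber, put $u = 1-f'_1$ and $v = 1-f''_2$.
From $\theta(1-u) - u/2 \le \La(f') = \La(f'') \le v/2$, one gets $u+v \ge \omega := 2\theta/(1+2\theta)$, and $\omega \le 1/2$.
It follows that $\gamma(f') - \gamma(f'') \le (1/2-u)_+ + (1/2-v)_+ \le 1 - \omega$.
Testing an optimal $\delta$ at the first two vertices of $\cK$ gives $\delta(\theta) - \delta(0) \ge 1 - 2e_\flat \ge \omega$, and $\omega/\theta \to 2$ as $\theta \to 0$.
\end{proof}

\subsection{The exact number of affine pieces}

The lower bound rests on the following property of the nonlinearity.

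\begin{defn}
\label{DefPeak}
Let $X$ be a finite-dimensional space.
A functional $\phi: X \to \bR$ has \emph{$\alpha$ peaks and $\beta$ pits} if there are $\one, \xi_1,\ldots,\xi_\alpha,\zeta_1,\ldots,\zeta_\beta \in X$ and $\kappa>0$ such that $\phi(x + t \one) = \phi(x) + t$ for all $x \in X$ and $t \in \bR$, $\phi(\xi_a) = 1$, $\phi(\zeta_b) = -1$, and
\begin{equation}
\label{EqPeak}
-1 + \kappa \Big(1 - \max_b \tau_b \Big)
\le \phi\Big( \sum_a \sigma_a \xi_a + \sum_b \tau_b \zeta_b \Big)
\le 1 - \kappa \Big(1 - \max_a \sigma_a \Big)
\end{equation}
for all $(\sigma,\tau)$ in $\Sigma := \{ (\sigma,\tau) \in \bR_+^\alpha \times \bR_+^\beta : \sum_a \sigma_a + \sum_b \tau_b \le 1\}$.
\end{defn}

A \emph{lattice polynomial} is a function $\phi: \bR^d \to \bR$ built from the coordinates by maxima and minima.
It has the standard normal forms
$$
\phi(x) = \max_{1 \le a \le \alpha} \min_{i \in I_a} x_i = \min_{1 \le b \le \beta} \max_{j \in J_b} x_j,
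$$
in which no $I_a$ contains another, no $J_b$ contains another, and every $I_a$ meets every $J_b$.
The $I_a$ are its \emph{minterms} and the $J_b$ its \emph{maxterms}.
For the $\ell$th largest coordinate, they are all the sets of size $\ell$ and $d+1-\ell$, respectively, so that $\alpha = \binom{d}{\ell}$ and $\beta = \binom{d}{\ell-1}$.

\begin{lem}
\label{LemEx}
The following functionals have $\alpha$ peaks and $\beta$ pits:
\begin{enumerate}
\item[(a)] a lattice polynomial with $\alpha$ minterms and $\beta$ maxterms;
\item[(b)] $\phi(x,x') = \max_a x_a - \max_b x'_b$ on $\bR^\alpha \times \bR^\beta$;
\item[(c)] the $\ell$th largest eigenvalue of symmetric $d \times d$ matrices, where $\alpha$ is arbitrary if $\ell<d$ and $\beta$ is arbitrary if $\ell>1$ (otherwise they equal $1$).
\end{enumerate}
\end{lem}

\begin{proof}
Write $x = \sum_a \sigma_a \xi_a + \sum_b \tau_b \zeta_b$.
This is a convex combination of the $\xi_a$, the $\zeta_b$, and the origin.

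(a) Let $\one = (1,\ldots,1)$.
Let $\xi_a \in \{\pm 1\}^d$ equal $+1$ exactly on $I_a$ and let $\zeta_b \in \{\pm 1\}^d$ equal $-1$ exactly on $J_b$.
Every $\xi_{a'}$ with $a' \ne a$ and every $\zeta_b$ has an entry $-1$ in $I_a$.
The average over $I_a$ of any of these vectors, and of the origin, is thus at most $1-1/d$.
Hence $\min_{I_a} x \le \avg_{I_a} x \le 1 - (1-\sigma_a)/d$.
Maximizing over $a$ gives the upper bound in \eqref{EqPeak} with $\kappa = 1/d$.
The lower bound follows in the same way from averages over $J_b$.

(b) Let $\one = ((1,\ldots,1),0)$ and let the $\xi_a$ and $\zeta_b$ be the standard basis vectors of the two factors.
Then $\phi(x) = \max_a \sigma_a - \max_b \tau_b$, so $\kappa = 1$ works.

(c) Let $\one$ be the identity, $\xi_a = 2P_a - \one$, and $\zeta_b = \one - 2Q_b$, for distinct orthogonal projectors $P_a$ of rank $\ell$ and $Q_b$ of rank $d+1-\ell$.
For an orthogonal projector $P$ of rank $\ell$ and $z \in \{0,\xi_a,\zeta_b\}$, one has $\tr(Pz)/\ell \le 1$, with equality only if $z = \xi_a$ and $P = P_a$.
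By compactness, there is $\kappa>0$ such that, for every $P$, all these numbers are at most $1-\kappa$, except possibly for a single $\xi_a$.
Choosing for $P$ the projector onto $\ell$ leading eigenvectors of $x$ gives $\phi(x) \le \tr(Px)/\ell \le 1 - \kappa(1 - \max_a \sigma_a)$.
For the lower bound, apply this argument to $-x$ with $d+1-\ell$ in place of $\ell$.
\end{proof}

The next result is a converse to Theorem~\ref{ThmGen}.
It says that all the pieces of the estimator can be forced at once, and can be varied independently of one another.

\begin{prop}
\label{PropForce}
Let $\phi: X \to \bR$ have $\alpha$ peaks and $\beta$ pits and let $m,n \ge 1$.
On $F = \bR^m \times X$, consider $\La(y,x) = y$ and $\gamma(y,x) = \phi(x)$.
There are a nonempty open set $\Omega$ of $n\alpha \times n\beta$ arrays $T = (T_{i,j})$ of distinct affine functionals on $\bR^m$, and nonempty open sets $O_{i,j} \subseteq [-1,1]^m$, with the following property.
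For each $T \in \Omega$, there is a union $\cK$ of $n$ polytopes containing the origin, with $\La(\cK) = [-1,1]^m$, over which every optimal estimator equals $T_{i,j}$ on $O_{i,j}$ for all $i,j$.
\end{prop}

\begin{proof}
The first step is to produce an array in which every entry is somewhere a strict saddle.
For $1 \le i \le n\alpha$ and $1 \le j \le n\beta$, put $z_{i,j} = j + i/(4n\alpha)$ and
$$
S_{i,j}(z) := (z-j)^2 - \frac14 (z - z_{i,j})^2 - \frac34 z^2, \qquad z \in \bR.
$$
These functions are affine, with distinct slopes $-3j/2 + i/(8n\alpha)$.
At $z = z_{i,j}$, for $i' \ne i$ and $j' \ne j$,
$$
S_{i,j} - S_{i',j} = \frac14 (z_{i,j} - z_{i',j})^2 > 0,
\qquad
S_{i,j'} - S_{i,j} = \frac34 (j-j')^2 + \frac{i}{2n\alpha}(j-j') > 0.
$$
Substitute $z = (n\beta+1) y_1$ and multiply by a small positive constant.
By continuity, one obtains a neighborhood $\Omega$ of the resulting array and open sets $O_{i,j} \subseteq [-1,1]^m$ such that every $T \in \Omega$ has distinct entries and satisfies
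\begin{equation}
\label{EqSaddle}
|T_{i,j}| \le \kappa/2 \; \mbox{ on } [-1,1]^m,
\qquad
T_{i',j} \le T_{i,j} \le T_{i,j'} \; \mbox{ on } O_{i,j} \; \mbox{ for all } i',j'.
\end{equation}
Fix $T \in \Omega$.
The functions $u_i := \min_j T_{i,j}$ are concave and the functions $v_j := \max_i T_{i,j}$ are convex.
Since $u_i \le T_{i,j} \le v_j$, it follows from \eqref{EqSaddle} that
\begin{equation}
\label{EqTouch}
\max_i u_i \le \min_j v_j \; \mbox{ everywhere},
\qquad
\max_{i'} u_{i'} = T_{i,j} = \min_{j'} v_{j'} \; \mbox{ on } O_{i,j}.
\end{equation}

The second step is to build the model set.
Relabel the rows as $i = (k,a)$ and the columns as $j = (k,b)$, with $1 \le k \le n$.
Let $\cK^{(k)}$ consist of the points $(y, \sum_a \sigma_a \xi_a + \sum_b \tau_b \zeta_b + t \one)$ such that $y \in [-1,1]^m$, $(\sigma,\tau) \in \Sigma$, and
$$
v_{(k,b)}(y) - \kappa(1-\tau_b) \le t \le u_{(k,a)}(y) + \kappa (1-\sigma_a)
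\qquad \mbox{for all } a,b.
$$
This is a linear image of a bounded polyhedron, hence a polytope.
By the first part of \eqref{EqSaddle}, it contains the origin and the points $(y, \xi_a + u_{(k,a)}(y) \one)$ and $(y, \zeta_b + v_{(k,b)}(y) \one)$.
At the latter points, $\gamma$ equals $1 + u_{(k,a)}(y)$ and $-1 + v_{(k,b)}(y)$.
At any point of $\cK^{(k)}$, choosing $a$ and $b$ that maximize $\sigma_a$ and $\tau_b$ in \eqref{EqPeak} gives $-1 + v_{(k,b)}(y) \le \gamma \le 1 + u_{(k,a)}(y)$.
For $\cK := \bigcup_k \cK^{(k)}$, one therefore has
$$
\max_{\cK_y} \gamma = 1 + \max_i u_i(y),
\qquad
\min_{\cK_y} \gamma = -1 + \min_j v_j(y).
$$
By \eqref{EqTouch}, $e_\flat = 1$, and for $y \in O_{i,j}$ these extreme values are $T_{i,j}(y) \pm 1$.
The only number within distance $1$ of both is $T_{i,j}(y)$.
\end{proof}

The main result now follows.

\begin{thm}
\label{ThmExact}
Let $m,n \ge 1$.
Let $\phi$ be a lattice polynomial with $\alpha$ minterms and $\beta$ maxterms, or the difference of maxima of Lemma~\ref{LemEx}(b).
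Consider functionals $\gamma = \phi(\gamma_1,\ldots,\gamma_d)$ with linear $\gamma_i$, estimated from $m$ linear observations.
\begin{enumerate}
\item[(i)] Over any union of $n$ convex sets, some optimal estimator has at most $n^2 \alpha \beta$ pieces.
\item[(ii)] For some $\La,\gamma_1,\ldots,\gamma_d$ and some union of $n$ polytopes containing the origin, no optimal estimator has fewer pieces.
\item[(iii)] Let $(\delta_\theta)_{\theta \in \bR^p}$ be any family of functionals on $\bR^m$ such that $\theta \mapsto \delta_\theta(y)$ is locally Lipschitz for each $y$.
If it contains an optimal estimator for every such problem, then $p \ge (m+1) n^2 \alpha \beta$.
\end{enumerate}
\end{thm}

\begin{proof}
Item (i) is Theorem~\ref{ThmGen}, with each of the $\alpha$ concave and $\beta$ convex functionals representing $\gamma$ restricted to each of the $n$ sets.
For (ii), use Lemma~\ref{LemEx} and Proposition~\ref{PropForce}.
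Finitely many hyperplanes cannot cover $O_{i,j}$, so each of the $n^2 \alpha \beta$ distinct functionals $T_{i,j}$ must be among the pieces.
For (iii), select $m+1$ affinely independent points in each $O_{i,j}$.
As $T$ ranges over $\Omega$, the values forced at these points fill an open subset of $\bR^q$, where $q = (m+1) n^2 \alpha \beta$.
This open set lies in the image of a locally Lipschitz map from $\bR^p$ to $\bR^q$.
Such an image has measure zero when $p<q$.
\end{proof}

For $n=1$, the bound in (iii) is exactly the number of coefficients of Foucart's estimator.
No other fixed architecture, such as a ReLU network of any depth, can thus save a single parameter.
By Lemma~\ref{LemEx}(c), the same proof shows that no finite $p$ suffices for an eigenvalue of matrices of size $d \ge 2$.
Theorem~\ref{ThmExact} also identifies the nonlinearities that the estimator can simply inherit.

\begin{cor}
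Let $\phi$ be a lattice polynomial depending on all of its $d$ variables.
Optimal estimators of the form $\phi(\delta_1,\ldots,\delta_d)$ with affine $\delta_i$ exist for all convex models, all $\La$, and all linear $\gamma_i$ if and only if $\phi$ is the maximum or the minimum.
\end{cor}

\begin{proof}
The maximum and the minimum are covered by Theorem~\ref{ThmGen}.
Otherwise $\alpha,\beta \ge 2$, and it is enough to prove that $\alpha \beta > d$.
Each index $i$ lies in some minterm $I_a$.
By minimality, $I_a \setminus \{i\}$ misses some $J_b$, so $I_a \cap J_b = \{i\}$.
Hence $\alpha \beta \ge d$.
In case of equality, $(a,b) \mapsto I_a \cap J_b$ is a bijection onto the singletons.
The variables then form an $\alpha \times \beta$ matrix with rows $I_a$ and columns $J_b$.
The two normal forms would give $\max_a \min_b x_{a,b} = \min_b \max_a x_{a,b}$ for every such matrix, which is false.
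\end{proof}

\begin{rk}
For the $\ell$th largest value with $2\ell \ne d+1$, a symmetric model is of no help.
Passing to $-\gamma$ if needed, assume $2 \ell < d+1$.
Take $m=n=1$ in the above construction, scaled so that $|T_{a,b}| \le \eps := 1/(2d)$.
Let $G$ be the set of points $(y,h,x)$ of the form $(y,1,\xi_a + u_a(y)\one)$ or $(y,1,\zeta_b + v_b(y)\one)$ with $|y| \le 1$.
Let $\cK = {\rm conv}(G \cup -G)$ and observe $(y,h)$.
The convex constraints
$$
\avg_{I_a} x \le 1 + u_a(y) + \eps (1-h),
\qquad
\avg_{J_b} x \ge -1 + v_b(y) + \eps(1-h)
$$
hold on $G$ by the argument for Lemma~\ref{LemEx}(a).
They hold on $-G$ because $-\xi_a$ and $-\zeta_b$ have at most $\ell < |J_b|$ entries equal to $-1$.
They therefore hold on $\cK$.
Again $e_\flat = 1$, and all $\binom{d}{\ell}\binom{d}{\ell-1}$ pieces are forced on $\{h=1\}$.
The exact count for the median over symmetric models is not determined here.
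\end{rk}

\subsection{Near-optimal estimators}

Let $N_C(d,\ell)$ be the least $N$ such that the $\ell$th largest of $d$ linear functionals has a $C$-optimal estimator with at most $N$ pieces, for all convex models and all observation maps.
It has just been shown that $N_1(d,\ell) = \binom{d}{\ell}\binom{d}{\ell-1}$.
The count drops as soon as $C>1$.

\begin{thm}
\label{ThmNear}
For every $C>1$ and $1 \le \ell \le d$,
$$
\max \left\{ \binom{d}{\ell}, \binom{d}{\ell-1} \right\}
\le N_C(d,\ell) \le
\left\lceil \frac{2}{C-1} \right\rceil \ell \binom{d}{\ell}.
$$
\end{thm}

\begin{proof}
For the upper bound, consider the $\ell \binom{d}{\ell}$ pairs $(I,i)$ with $|I| = \ell$ and $i \in I$.
The sets
$$
\{ f \in \cK: \gamma_j(f) \ge \gamma_i(f) \mbox{ for } j \in I, \; \gamma_j(f) \le \gamma_i(f) \mbox{ for } j \notin I \}
$$
are convex and cover $\cK$, and $\gamma = \gamma_i$ on each of them.
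Theorem~\ref{ThmGen} with $|A|=|B|=1$ gives an affine $S_{I,i}$ with error at most $e_\flat$ on each nonempty one.
For $y \in \La(\cK)$, the midpoint of the range of $\gamma$ on $\cK_y$ is then within $2 e_\flat$ of some $S_{I,i}(y)$.
Split $[-2e_\flat,2e_\flat]$ into $\lceil 2/(C-1) \rceil$ equal intervals, with centers $c_k$.
Some $S_{I,i}(y) + c_k$ is within $(C-1) e_\flat$ of the midpoint, and one takes it as $\delta(y)$.

For the lower bound, it suffices to prove $N_C(d,\ell) \ge N := \binom{d}{\ell}$, since $-\gamma$ is the $(d+1-\ell)$th largest of the $-\gamma_i$.
Let $I$ range over the $\ell$-subsets of $\{1,\ldots,d\}$, write $I^* = \max I$, and assign distinct values $\theta_I \in \{1/N,2/N,\ldots,1\}$.
Fix $\eta \in (0,1)$ and $M = 10/\eta$.
Let $\cK$ consist of the triples $(\sigma,t,w)$ with $\sum_I \sigma_I = 1$, $|t_I| \le \sigma_I$ for all $I$, and $w \in [-1,1]$.
The observations are the $\sigma_I$, $w$, and the sums $z_j := \sum_{I^* = j} t_I$.
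The linear functionals are
$$
\gamma_j := M^{d+1-j} \sum_{I \ni j,\, I^* > j} \sigma_I \; - \; 4 \sum_{I \not\ni j} \sigma_I \; + \; \frac{j}{d} \, w \; + \sum_{I^* = j} \theta_I t_I,
\qquad 1 \le j \le d.
$$

One first checks that $e_\flat \le N \eta$.
On a given fiber, call $j$ ambiguous if two distinct sets $I_1,I_2$ have $I_1^* = I_2^* = j$ and $\sigma_{I_1},\sigma_{I_2} > \eta$.
In this case, $(I_1 \cup I_2) \setminus \{j\}$ contains at least $\ell$ indices $i$.
Each of them is smaller than $j$ and satisfies
$$
\gamma_i \ge \eta M^{d+1-i} - 6 \ge 10 M^{d+1-j} - 6 > M^{d+1-j} + 2 \ge \gamma_j .
$$
Throughout the fiber, $\gamma$ is thus the $\ell$th largest of the unambiguous $\gamma_j$.
For an unambiguous $j$, the only unobserved term of $\gamma_j$ is the last sum.
Either this sum is empty, or it is within $N\eta$ of $\theta_{I_0} z_j$, where $I_0$ maximizes $\sigma_I$ subject to $I^* = j$.
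The $\ell$th largest value is $1$-Lipschitz for the maximum norm, so $e_\flat \le N \eta$.

Next, fix $I$, put $i = I^*$, and look at the face $\sigma_I = 1$.
There, $\gamma_j \ge M-1$ for $j \in I \setminus \{i\}$ and $\gamma_j \le -3$ for $j \notin I$.
Hence $\gamma = (i/d) w + \theta_I z_i$, where $(w,z_i)$ ranges over $[-1,1]^2$ and the other observations are constant.
Suppose that a $C$-optimal estimator has fewer than $N$ pieces.
Put $\rho = 1/(2dN)$ and say that a piece fits $I$ if its coefficients of $w$ and $z_i$ differ from $i/d$ and $\theta_I$ by less than $\rho$.
A piece that does not fit $I$ is within $CN\eta$ of $\gamma$ on at most a fraction $CN\eta/\rho$ of the square.
If $\eta < \rho/(CN^2)$, every $I$ must therefore be fitted by some piece.
But a piece fitting both $I$ and $I'$ forces $I^* = I'^*$ and then $\theta_I = \theta_{I'}$, that is, $I = I'$.
This requires $N$ pieces, a contradiction.
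\end{proof}

For fixed $\ell$, the order is thus $d^{2\ell-1}$ at $C=1$ and $d^{\ell}$ at every $C>1$.
For the median, it is $4^d$ and $2^d$, up to polynomial factors.
A gap of order $\min\{\ell,d+1-\ell\}$ remains between the two bounds of Theorem~\ref{ThmNear}.
Note also that its upper bound only counts pieces, as the rule selecting among them is neither continuous nor claimed to be simple.

\section{Computational Consequences}
\label{SecComp}

The model sets of Section~\ref{SecTheory} have long descriptions.
This section asks whether models with short descriptions are easier.
The answer is negative for polytopes, and often positive for approximability sets.

\subsection{Polytopes and the factor two}

An \emph{instance} consists of a bounded polytope $\cK = \{ f \in \bR^N: \langle a_k,f \rangle \le 1 \mbox{ for all } k \}$, a matrix $\La$, linear functionals $\gamma_1,\ldots,\gamma_d$, all with rational entries, and an index $\ell$.
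The functional $\gamma$ is the $\ell$th largest of the $\gamma_i$.
A \emph{$C$-answer} at a rational $y \in \La(\cK)$, with precision $r$ given in unary, is a rational $z$ such that $|\gamma(f) - z| \le C e_\flat + 2^{-r}$ for all $f \in \cK_y$.
A $2$-answer is obtained in polynomial time by finding a point of $\cK_y$.

Since an estimator is designed once and used many times, one should also allow unlimited preprocessing of the instance.
This leads to a classical problem in logic.
Let $\psi_+$ and $\psi_-$ be Boolean formulas sharing only the variables $w$, with unsatisfiable conjunction.
An \emph{interpolant} is a Boolean circuit in $w$ that outputs $1$ if $\psi_+(w,\cdot)$ is satisfiable and $0$ if $\psi_-(w,\cdot)$ is satisfiable.
Mundici \cite{Mun} proved that, if interpolants of polynomial size always exist, then ${\rm NP} \cap {\rm coNP} \subseteq {\rm P/poly}$.
Integer factoring would then have circuits of polynomial size.

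\begin{thm}
\label{ThmHard}
Fix $1 \le C < 2$.
\begin{enumerate}
\item[(i)] $C$-answers can be computed in polynomial time from the instance, $y$, and $r$ if and only if ${\rm P} = {\rm NP}$.
\item[(ii)] Interpolants of polynomial size always exist if and only if the following holds: for every instance and every $r$, a Boolean circuit of size polynomial in $r$ and in the size of the instance computes $C$-answers at all $y \in \La(\cK)$ of bit size at most $r$.
\end{enumerate}
Both statements remain true if only the median is considered.
\end{thm}

\begin{proof}
One starts with the construction of answers.
Let $U(y)$ and $L(y)$ be the maximum and the minimum of $\gamma$ on $\cK_y$, and let $R$ be a bound for $|\gamma|$ on $\cK$ of polynomial bit size.
The inequality $U(y) > t$ is certified by a set $I$ of size $\ell$, which is checked by maximizing $\min_{i \in I} \gamma_i$ over $\cK_y$, a linear program.
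The inequality $L(y)<t$ is certified likewise.
If ${\rm P} = {\rm NP}$, bisection on $[-R,R]$ therefore approximates $(U(y)+L(y))/2$ in polynomial time.

Assume instead that interpolants have polynomial size.
Hardwire a rational $\hat{e} \in [e_\flat, e_\flat + 2^{-r-1}]$ of polynomial bit size.
The properties $U(y) > t + \hat{e}$ and $L(y) < t - \hat{e}$ of the pair $(y,t)$ exclude each other.
By the Cook--Levin theorem, at fixed bit lengths they express the satisfiability of two formulas of polynomial size.
An interpolant outputs $1$ only if $t \le L(y) + \hat{e}$, and $0$ only if $t \ge U(y) - \hat{e}$.
Bisection on $[-R,R]$ then produces $t_- \le L(y) + \hat{e}$ and $t_+ \ge U(y) - \hat{e}$ with $t_+ - t_- \le 2^{-r-1}$.
The number $t_-$ is a $1$-answer.

For the converse implications, let $\psi_\pm$ be given, with truth values written as $\pm 1$.
Introducing auxiliary variables, form a 3-CNF formula $\psi$ of polynomial size in $s_0,s_1,\ldots,s_k$ such that $\psi(\pm 1,w,\cdot)$ is satisfiable exactly when $\psi_\pm(w,\cdot)$ is.
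Here $w$ occupies the variables $s_1,\ldots,s_m$.
Let $\cK$ be the set of $(y,s) \in [-1,1]^m \times [-1,1]^{k+1}$ such that
$$
|2 s_j - y_j| \le 1 \quad \mbox{for } 1 \le j \le m
$$
and such that the three literals $\pm s_j$ of each clause add up to at least $-1$.
Let $\La(y,s) = y$.
Choose $\eta$, the reciprocal of an integer, and $r$ large enough that
\begin{equation}
\label{EqGap}
1 - C(1+\eta)/2 - 2^{-r} > 3 \eta + 2^{-r}.
\end{equation}
Let $\Theta$ be the grid of step $\eta$ in $[-1/2,1/2]$, endpoints included.
Let $\gamma$ be the median of $s_0$ and of all the $\pm 2(s_j - \theta)$ with $0 \le j \le k$ and $\theta \in \Theta$.
These are affine in $s$.
They become linear after one appends an observed coordinate $h \in [-1,1]$, replaces $\theta$ by $\theta h$, adds the constraints $|y_j| \le 1$ to the system as they stand, and queries only at $h=1$; to keep the fibers with $h \ne 1$ under control, one uses instead the cone-like polytope
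$$
\cK' := {\rm conv}\big( (\cK \times \{1\}) \cup \{0\} \big),
$$
obtained by replacing each right-hand side $1$ by $h$, with $0 \le h \le 1$.
Its fibers are scaled copies of those of $\cK$, so $e_\flat$ is unchanged.
To put the origin in the interior, relax each homogeneous inequality of $\cK'$ by an additive $\nu>0$ and divide by $\nu$; as is verified at the end of the proof, a small constant $\nu$ is harmless.

At $h=1$, one has
$$
\gamma = {\rm sgn}(s_0) \min \Big\{ |s_0|, \; \min_{j,\theta} 2 |s_j - \theta| \Big\}.
$$
If $|\gamma| > \eta$, then all $|s_j| > 1/2$, so the signs of the $s_j$ satisfy every clause.
Two points of a fiber have $|s'_j - s''_j| \le 1$ for $1 \le j \le m$.
If they had $\gamma > \eta$ and $\gamma < -\eta$, they would then share the same signs $w$, and both $\psi_+(w,\cdot)$ and $\psi_-(w,\cdot)$ would be satisfiable.
This is excluded.
As $|\gamma| \le 1$, it follows that $e_\flat \le (1+\eta)/2$.

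If $\psi_\pm(w,\cdot)$ is satisfiable, a satisfying assignment of $\psi$ gives a point of $\cK_w$ with $\gamma = \pm 1$.
By \eqref{EqGap}, every $C$-answer $z$ at $w$ then obeys $\pm z > 3 \eta + 2^{-r}$.
The sign of $z$ is thus an interpolant, which completes (ii).
For (i), let $\psi_-$ be false and let $\psi_+$ be any formula, with one dummy shared variable.
If $\psi_+$ is satisfiable, then $z > 3\eta + 2^{-r}$.
If it is not, then $|\gamma| \le \eta$ on $\cK$, so $e_\flat \le \eta$ and $z \le 3 \eta + 2^{-r}$.
A $C$-answer therefore decides satisfiability.

It remains to account for $\nu$.
Write the constraints of $\cK'$ as $\langle a_k, (y,s) \rangle \le h$, with the $a_k$ independent of $h$, together with $0 \le h \le 1$.
The relaxed polytope is defined by $\langle a_k,(y,s) \rangle \le h + \nu$ and $-\nu \le h \le 1$.
Its fiber at $(y,h)$ has $s$ in a fiber of $\cK$ scaled by $h+\nu \in [0,1+\nu]$.
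Replacing $h$ by $h+\nu$ in the $\gamma_i$ changes $\gamma$ by at most $\nu$ and produces the correspondingly scaled problem.
Hence $e_\flat \le (1+\nu)(1+\eta)/2 + \nu$ in general, and $|\gamma| \le (1+\nu)\eta + \nu$ in the unsatisfiable case.
The points with $\gamma = \pm 1$ at $h=1$ are still present.
Since \eqref{EqGap} is strict, both conclusions persist for a constant $\nu$ depending only on $C$.
\end{proof}

\subsection{Plug-in estimators in Hilbert spaces}

Let $F$ be a Hilbert space, $V$ a finite-dimensional subspace with $V \cap \ker \La = \{0\}$, and $P$ the orthogonal projector onto $V^\perp$.
All the linear functionals are assumed continuous.
The model set is $\cK = \{ f : \|P(f-g)\| \le \eps \}$.
Let $\Delta(y)$ be the minimizer of $\|P(f-g)\|$ subject to $\La(f) = y$, an affine map studied in \cite{BCDDPW}.
For $\gamma = \max_i \gamma_i$, the plug-in estimator $\gamma \circ \Delta$ was optimal in all the experiments reported at the end of \cite{Fou}, which raises the question of whether it always is.

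On $\ker \La$, the Hilbert norm $\|P \cdot\|$ is equivalent to the original one.
Set
$$
r_i := \max \{ \gamma_i(h): h \in \ker \La, \; \|Ph\| \le \eps \},
\qquad r := \max_i r_i,
$$
and let $h_i$ be the maximizer, which is unique when $r_i>0$.
If $r=0$, the plug-in estimator is exact, so one assumes $r>0$.

\begin{prop}
\begin{enumerate}
\item[(a)] Let $\gamma = \phi(\gamma_1,\ldots,\gamma_d)$ for a lattice polynomial $\phi$.
Suppose that, for some $i$ with $r_i = r$ and some $v \in V$, one has $\gamma(v) = \gamma_i(v) \ne \gamma_j(v)$ for all $j \ne i$.
Then $\gamma \circ \Delta$, which has at most $d$ pieces, is optimal.
\item[(b)] Let $\gamma = \max_j \gamma_j$ and $g = 0$.
Then $\gamma \circ \Delta$ is optimal if and only if $\gamma(v - h_i) = \gamma_i(v - h_i)$ for some $i$ with $r_i = r$ and some $v \in V$.
\end{enumerate}
\end{prop}

\begin{proof}
Every $f$ splits as $f = s + h$ with $s = \Delta(\La(f))$, $h \in \ker \La$, and
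\begin{equation}
\label{EqPyth}
\|P(f-g)\|^2 = \|P(s-g)\|^2 + \|Ph\|^2 .
\end{equation}
Since $\phi$ is $1$-Lipschitz for the maximum norm, $e(\gamma \circ \Delta) \le r$.

(a) Near $(\gamma_1(v),\ldots,\gamma_d(v))$, the function $\phi$ coincides with its $i$th variable.
By homogeneity, $\gamma = \gamma_i$ at both points $g + tv \pm h_i$ when $t$ is large.
These points lie in the same fiber, so $e_\flat \ge r$.

(b) Testing at $f = h_i$ with $r_i = r$ shows that $e(\gamma \circ \Delta) = r$.
Optimality thus means $e_\flat = r$.
Under the stated condition, $\gamma(v+h_i) - \gamma(v-h_i) \ge 2r$, as required.
Conversely, take pairs $f'_k = s_k + h'_k$ and $f''_k = s_k + h''_k$ in common fibers with $\gamma(f'_k) - \gamma(f''_k) \to 2r$.
Along a subsequence, $\gamma(f'_k) = \gamma_i(f'_k)$ for a fixed $i$, so that
$$
\gamma_i(h'_k) - \gamma_i(h''_k) - (\gamma - \gamma_i)(f''_k) \to 2r.
$$
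This forces $r_i = r$, $\gamma_i(h''_k) \to -r$, and $(\gamma-\gamma_i)(f''_k) \to 0$.
The first limit implies $h''_k \to -h_i$, and then \eqref{EqPyth} gives $P s_k \to 0$.
With $v_k := s_k - P s_k \in V$, one deduces that $(\gamma - \gamma_i)(v_k - h_i) \to 0$.
The infimum over $v \in V$ of the nonnegative function $(\gamma-\gamma_i)(v - h_i)$ is therefore zero.
It is the value of a linear program, so it is attained.
\end{proof}

\begin{rk}
For the maximum, the hypothesis in (a) holds whenever the restrictions of the $\gamma_i$ to $V$ are the distinct vertices of their convex hull, which offers a plausible explanation of the experiments.
The phenomenon is not universal, however.
Take $F = \bR^2$, $V = \bR \times \{0\}$, $g=0$, $\La(f) = f_1$, and $\gamma(f) = \max\{f_2,-f_2\}$.
The plug-in estimator has error $\eps$, while $e_\flat = \eps/2$.
\end{rk}

\end{document}
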